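\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\dmono}{d^{\mathsf{mono}}_1}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Directed $L^1$ Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferreira Pinto Jr.\ (2023) proved that every Lipschitz function $f:[0,1]^n\to\bR$ satisfies
$\dmono(f)\approx\Ex{|f-f^*|}\lesssim\Ex{\|\nabla^-f\|_1}$, where $\dmono$ is the $L^1$ distance to
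monotonicity, $f^*$ is the monotone rearrangement, and $\nabla^-$ is the directed gradient. That
proof sorts $f$ one coordinate at a time. It shows that each partially sorted function is still
Lipschitz and that its directed partial derivatives have not grown in $L^1$.

We give a short, self-contained proof that needs neither fact. The triangle inequality can be
arranged so that the cost of each coordinate is measured on $f$ itself, and this cost is bounded by
trapping $f$ between two monotone functions on each line. The same argument covers the unit cube
and the hypergrid, and it improves the constant in the bound on $\Ex{|f-f^*|}$ from $2$ to the
optimal value $1$.
\end{abstract}

\section{Introduction}

A real-valued function $f$ on a product of intervals is \emph{monotone} if $f(x)\le f(y)$ whenever
$x_i\le y_i$ for all $i$. Many algorithms for testing this property look for local violations.
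Their analysis rests on a \emph{directed isoperimetric inequality}, which says that a function far
from monotone has many such violations. For Boolean functions on $\{0,1\}^n$, the first inequality
of this kind is due to \cite{GGLRS00}, and stronger ones led to the testers of \cite{CS16,KMS18}.

Ferreira Pinto Jr.\ \cite{Fer23} brought this approach to Lipschitz functions on $[0,1]^n$. There,
local violations are measured by the \emph{directed gradient} $\nabla^-f:=\min\{\nabla f,0\}$, taken
coordinatewise. The global quantity is $\dmono(f):=\inf_g\Ex{|f-g|}$, where $g$ ranges over
integrable monotone functions and expectations are under the uniform distribution. The two are
linked by the \emph{monotone rearrangement}
\[
    f^*:=R_n\cdots R_1f\,,
\]
where $R_i$ sorts a function along every line in direction $i$. The purpose of this note is to give
a simpler proof of the main theorem of \cite{Fer23}.

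\subsection{Results and main ideas}

We prove Theorems 1.2 and 1.3 of \cite{Fer23} in the following form.

\begin{theorem}\label{thm:cube}
For every Lipschitz function $f:[0,1]^n\to\bR$,
\[
    \dmono(f)\le\Ex{|f-f^*|}\le2\,\dmono(f)
    \qquad\text{and}\qquad
    \Ex{|f-f^*|}\le\Ex{\|\nabla^-f\|_1}\,.
\]
\end{theorem}

\begin{theorem}\label{thm:grid}
For every function $f:[m]^n\to\bR$,
\[
    \dmono(f)\le\Ex{|f-f^*|}\le2\,\dmono(f)
    \qquad\text{and}\qquad
    \Ex{|f-f^*|}\le m\,\Ex{\|\nabla^-f\|_1}\,.
\]
\end{theorem}

In \cite{Fer23} the gradient bounds have constants $2$ and $2m$. The constants $1$ and $m$ above are
optimal (the latter for even $m$).

Write $\|h\|:=\Ex{|h|}$. The main idea is already visible for $n=2$. The proof in \cite{Fer23} goes
from $f$ to $R_2R_1f$ by way of $R_1f$, so it must estimate the cost of sorting the new function
$R_1f$. We go by way of $R_2f$ instead. Sorting does not increase $L^1$ distances, so
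\[
    \|f-R_2R_1f\|\le\|f-R_2f\|+\|R_2f-R_2R_1f\|\le\|f-R_2f\|+\|f-R_1f\|\,.
\]
Both terms on the right are costs of sorting the \emph{original} function in a single direction.

To bound such a cost, let $u$ be the restriction of $f$ to a line, let $M$ be its running maximum,
and let $V$ be its total decrease. Then $u$ lies between the non-decreasing functions $M-V$ and $M$.
Sorting cannot take it out of this band, so it changes the values of $u$ by at most $V$.

\subsection{Discussion}

\subsubsection{Comparison with the original proof}

The multidimensional argument of \cite{Fer23} has two analytic ingredients. The first is that $R_i$
preserves Lipschitz continuity (Lemma~3.9 there, quoted from \cite{Kaw85}). The second, which is its
key step, is that $\|\partial_j^-R_if\|\le\|\partial_j^-f\|$ (Proposition~3.14 there). This is
proved by applying a one-sided contraction inequality from \cite{CT80} to difference quotients and
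passing to the limit.

Both ingredients disappear here, because no rearranged function is ever differentiated. Their place
is taken by the one-line estimate \eqref{eq:telescope}, which uses only the $L^1$ contraction
property that \cite{Fer23} also needs in order to compare $\|f-f^*\|$ with $\dmono(f)$. We prove
every property of rearrangements that we use. The only outside tools are the Fubini--Tonelli theorem
and basic calculus for Lipschitz functions (differentiability almost everywhere and the fundamental
theorem of calculus).

\subsubsection{Relation to prior work}

The sorting operators come from \cite{GGLRS00,DGLRRS99}. Their continuous versions appear in
\cite{Kaw85,CFG09}, and \cite{CFG09} show that $f^*$ is monotone and is at least as close as $f$ to
every monotone function. Lemma~\ref{lem:basic} is classical (see, e.g., \cite{CT80,Kaw85}) and is
proved here by the usual level-set argument. Our proofs that $f^*$ is monotone and that
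$\|f-f^*\|\le2\dmono(f)$ follow \cite{Fer23}, where the latter argument is credited to \cite{KMS18}.

The estimate \eqref{eq:telescope} is an elementary property of any composition of non-expansive
maps. In monotonicity testing, Black, Chakrabarty and Seshadhri \cite{BCS22}, building on
\cite{KMS18}, combine the triangle inequality with non-expansiveness of sorting in a similar way,
for Boolean functions and two blocks of coordinates. Our contribution is the observation that this
step, applied to single coordinates, removes all the regularity theory from the theorem of
\cite{Fer23}, and that together with Lemma~\ref{lem:line} it gives the sharp constant.

\paragraph*{Organization.} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof}
contains the whole proof. Section~\ref{sec:testing} recovers the testers of \cite{Fer23}, and
Section~\ref{sec:related} mentions related inequalities.

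\section{Preliminaries}\label{sec:prelim}

We treat both theorems at once. Let $I$ be either $(0,1]$ with Lebesgue measure $\nu$, or
$[m]=\{1,\dots,m\}$ with counting measure $\nu$. Let $\Omega:=I^n$ with the uniform probability
measure. Unless stated otherwise, functions on $I$ and $\Omega$ are bounded and Borel measurable. An
\emph{$i$-line} is a copy of $I$ in $\Omega$ obtained by fixing all coordinates except the $i$-th.

On the cube, $\partial_if$ is the usual partial derivative, which exists almost everywhere (a.e.)\
when $f$ is Lipschitz. On the hypergrid, $\partial_if(x):=f(x+e_i)-f(x)$ if $x_i<m$, and
$\partial_if(x):=0$ otherwise; there every function is Lipschitz. In both cases
$\partial_i^-f:=\min\{\partial_if,0\}$ and $\|\nabla^-f\|_1=\sum_i|\partial_i^-f|$.

\begin{definition}[Monotone rearrangement]
For $u:I\to\bR$, let $F_u(c):=\nu\{u\le c\}$ and
\[
    u^*(t):=\min\{c\in\bR:F_u(c)\ge t\}\qquad(t\in I)\,.
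\]
For $f:\Omega\to\bR$, let $R_if$ be obtained by replacing the restriction $u$ of $f$ to each
$i$-line with $u^*$, and let $f^*:=R_n\cdots R_1f$.
\end{definition}

The minimum exists because $u$ is bounded, $F_u$ is right-continuous and $0<t\le\nu(I)$. Hence
\begin{equation}\label{eq:level}
    u^*(t)\le c\iff t\le F_u(c)\,.
\end{equation}
By \eqref{eq:level}, $\{R_if\le c\}$ is the set of $x$ such that $x_i$ is at most the measure of
$\{f\le c\}$ on the $i$-line through $x$. This set is Borel by Tonelli's theorem, so $R_if$ is again
bounded and Borel.

\paragraph*{The boundary of the cube.} Working on $(0,1]^n$ in place of $[0,1]^n$ changes none of
the quantities in Theorem~\ref{thm:cube}. For $t>0$ our $u^*(t)$ is the one defined in \cite{Fer23},
and it does not depend on $u(0)$, so the two definitions of $f^*$ agree on $(0,1]^n$. Monotone
functions on $[0,1]^n$ are bounded. Conversely, a bounded monotone function on $(0,1]^n$ remains
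monotone when extended by its infimum on the missing faces. So $\dmono(f)$ is the infimum of
$\|f-g\|$ over bounded, monotone, Lebesgue measurable $g:\Omega\to\bR$.

\section{The directed Poincar\'e inequality}\label{sec:proof}

\subsection{One-dimensional case}

We begin with the standard properties of sorting.

\begin{lemma}\label{lem:basic}
Let $u,v:I\to\bR$.
\begin{enumerate}
    \item[(a)] The function $u^*$ is non-decreasing, and $u\le v$ implies $u^*\le v^*$.
    \item[(b)] $\int_I|u^*-v^*|\dd\nu\le\int_I|u-v|\dd\nu$.
    \item[(c)] If $u$ agrees a.e.\ with a non-decreasing function, then $u^*=u$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. Next, $|u(t)-v(t)|$ is the length of the set of $c$ for
which exactly one of $u(t)\le c$ and $v(t)\le c$ holds. By Tonelli's theorem,
\[
    \int_I|u-v|\dd\nu
    =\int_\bR\nu\big(\{u\le c\}\,\triangle\,\{v\le c\}\big)\dd c
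    \ge\int_\bR|F_u(c)-F_v(c)|\dd c\,.
\]
Equality holds when $u$ and $v$ are non-decreasing, since the two level sets are then nested. By
\eqref{eq:level}, $F_{u^*}=F_u$ and $F_{v^*}=F_v$. The equality case for $u^*,v^*$ therefore shows
that the right-hand side is $\int_I|u^*-v^*|\dd\nu$, which proves (b). If $u=w$ a.e.\ with $w$
non-decreasing, then $F_w=F_{u^*}$, and the equality case for $w,u^*$ proves (c).
\end{proof}

\begin{lemma}\label{lem:line}
Let $u:I\to\bR$ be Lipschitz and let $V:=\int_I|\partial^-u|\dd\nu$. Then $|u-u^*|\le V$ a.e.
\end{lemma}

\begin{proof}
Integrating (or summing) $\partial u$ from $s$ to $t$ gives $u(s)-u(t)\le V$ whenever $s\le t$. So
the non-decreasing function $M(t):=\sup_{s\le t}u(s)$ satisfies $M-V\le u\le M$. By
Lemma~\ref{lem:basic}(a) and~(c), also $M-V\le u^*\le M$ a.e.
\end{proof}

\subsection{Multidimensional case}

Integrating Lemma~\ref{lem:basic}(b) over all $i$-lines gives $\|R_if-R_ih\|\le\|f-h\|$. Thus each
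$R_i$, and hence every composition of these operators, is \emph{non-expansive}.

\begin{lemma}\label{lem:tensor}
For every $f:\Omega\to\bR$, the function $f^*$ is monotone and
$\|f-f^*\|\le\sum_{i=1}^n\|f-R_if\|$.
\end{lemma}

\begin{proof}
For any $h$, the function $R_ih$ is non-decreasing in direction $i$. If $h$ is non-decreasing in a
direction $j\ne i$, then so is $R_ih$: the restrictions of $h$ to two $i$-lines that differ only in
coordinate $j$ are pointwise ordered, and Lemma~\ref{lem:basic}(a) preserves this order. Hence $f^*$
is non-decreasing in every direction.

Now let $T_i:=R_n\cdots R_{i+1}$, so that $T_nf=f$, $T_0f=f^*$ and $T_{i-1}=T_iR_i$. Since $T_i$ is
non-expansive,
\begin{equation}\label{eq:telescope}
    \|f-f^*\|\le\sum_{i=1}^n\|T_if-T_iR_if\|\le\sum_{i=1}^n\|f-R_if\|\,.
\end{equation}
This is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cube} and~\ref{thm:grid}]
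Averaging Lemma~\ref{lem:line} over all $i$-lines gives $\|f-R_if\|\le\nu(I)\,\|\partial_i^-f\|$. By
Lemma~\ref{lem:tensor},
\[
    \dmono(f)\le\|f-f^*\|\le\nu(I)\sum_{i=1}^n\|\partial_i^-f\|=\nu(I)\,\Ex{\|\nabla^-f\|_1}\,,
\]
where $\nu(I)=1$ on the cube and $\nu(I)=m$ on the hypergrid.

It remains to show that $\|f-f^*\|\le2\|f-g\|$ for every bounded, monotone, Lebesgue measurable $g$.
Choose a bounded Borel function $h$ equal to $g$ a.e. On almost every $i$-line, $h$ agrees a.e.\
with a non-decreasing function, so $\|h-R_ih\|=0$ by Lemma~\ref{lem:basic}(c). Then $\|h-h^*\|=0$ by
Lemma~\ref{lem:tensor}, and non-expansiveness gives
\[
    \|f-f^*\|\le\|f-h\|+\|h^*-f^*\|\le2\|f-h\|=2\|f-g\|\,.\qedhere
\]
\end{proof}

\paragraph*{Tightness of the constants.} For $0<\delta<1/2$, let $u$ equal $1$ on
$[0,\frac12-\delta]$, equal $0$ on $[\frac12+\delta,1]$, and be linear in between. For
$f(x):=u(x_1)$ we have $f^*(x)=u(1-x_1)$, so $\|f-f^*\|\ge1-2\delta$, while
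$\Ex{\|\nabla^-f\|_1}=1$. Letting $\delta\to0$ shows that the constant $1$ in Theorem~\ref{thm:cube}
is optimal. For even $m$, the indicator of $\{x_1\le m/2\}$, an example from \cite{Fer23}, has
$\|f-f^*\|=1=m\,\Ex{\|\nabla^-f\|_1}$.

\section{Application to monotonicity testing}\label{sec:testing}

For completeness, we recall how \cite[Theorem~1.4]{Fer23} follows. The tester samples independent
uniform pairs $(x,i)\in\Omega\times[n]$ and rejects if it finds one with $\partial_if(x)<0$. It is
nonadaptive and never rejects a monotone function.

\begin{corollary}
Let $f$ be $L$-Lipschitz with respect to the $\ell^1$ norm, and suppose $\dmono(f)>\epsilon$. Then
the tester rejects with probability at least $2/3$ after $\lceil2nL/\epsilon\rceil$ samples on the
cube, or $\lceil2nmL/\epsilon\rceil$ samples on the hypergrid.
\end{corollary}

\begin{proof}
Let $p$ be the probability that one sample rejects. Since $|\partial_if|\le L$, the theorems give
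$\epsilon<\nu(I)\,\Ex{\|\nabla^-f\|_1}\le\nu(I)\,nLp$. The number of samples is therefore at least
$2/p$, and the tester accepts with probability at most $e^{-2}<1/3$.
\end{proof}

\section{Overview of related inequalities}\label{sec:related}

\paragraph*{Dimension reduction.} Lemma~\ref{lem:tensor} bounds a global distance to monotonicity by
costs incurred on axis-parallel lines. Statements of this kind are known on the hypergrid for
Hamming distance \cite{DGLRRS99,FR10,CDJS14}, and Boolean results transfer to $L^1$ distance by
thresholding \cite{BRY14}. Together with a discretization argument, they offer another route to the
bound on $\dmono(f)$. The proof above does not use them.

\paragraph*{The $\ell^2$ geometry.} The inequality $d_2^{\mathsf{mono}}(f)^2\lesssim
\Ex{\|\nabla^-f\|_2^2}$ for the $L^2$ distance on $[0,1]^n$ is proved in \cite{Fer24}, using a
directed heat equation and optimal transport. For real-valued functions on the Boolean cube,
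\cite{CCRSW25} prove $\dmono(f)\lesssim\sqrt{\log n}\,\Ex{\|\nabla^-f\|_2}$. Our argument adds the
costs of the coordinates, so it is specific to $\ell^1$ and does not address the conjecture of
\cite{Fer23} that $\dmono(f)\lesssim\Ex{\|\nabla^-f\|_2}$ on $[0,1]^n$.

\end{document}
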